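\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\rg}{\operatorname{range}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Intersection patterns in the random interlacement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Any two points of the random interlacement on $\Z^d$ are known to be joined by a chain of at most $\lceil d/2\rceil$ trajectories. We extend this theorem from chains to all finite graphs and hypergraphs. For every $d\ge3$ we determine which intersection patterns can be attached to every choice of given trajectories, and for the other patterns we find the decay exponent of the probability of an attachment. This answers a question of Hutchcroft and Peres. We also answer a question of Benjamini: for $d\ge5$, the probability that two points are not joined by at most $\lceil d/2\rceil$ trajectories meeting a ball of radius $r$ is $\exp(-\Theta(r^{1/3}))$ if $d$ is odd, and $r^{-\Theta(1)}$ if $d$ is even.
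\end{abstract}

\section{Introduction}
Sznitman's random interlacement \cite{Sz} is a Poisson collection of doubly infinite random walk trajectories in $\Z^d$, $d\ge3$. Call two trajectories adjacent if they have a common point. Procaccia and Tykesson \cite{PT}, and independently R\'ath and Sapozhnikov \cite{RS}, proved that the resulting graph has diameter $\lceil d/2\rceil-1$. Lacoin and Tykesson \cite{LT} then showed that for $d\ge5$ the number of trajectories needed to connect $k$ points is, in the worst case, $\lceil d(k-1)/2\rceil-(k-2)$. An analogue for branching interlacements was recently obtained by Vanhaelewyn \cite{Va}.

These results concern paths and trees of trajectories. Hutchcroft and Peres \cite[Question 6.3]{HP} asked about a general finite graph $H$ with some vertices marked as boundary. When can every assignment of trajectories to the boundary be extended to a copy of $H$? We prove the following (see Theorem \ref{t:main}, which also covers hypergraphs and gives the probability of an extension).

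\medskip
{\it Almost surely, every assignment of distinct trajectories to the boundary extends to a copy of $H$ if and only if every set $F$ of edges of $H$ has a partition $F_1,\dots,F_k$ such that
\[
\sum_{i=1}^k\big((d-2)|V(F_i)|-d\big)\le(d-2)|V^\circ(F)|.
\]
Here $V(F)$ is the set of vertices covered by $F$, and $V^\circ(F)$ consists of those outside the boundary.}
\medskip

The theorem of \cite{PT,RS} is the case of a path. Our second result makes that case quantitative. Benjamini asked (see \cite[Section 6]{PT}) for the probability that $\lceil d/2\rceil$ trajectories still suffice if they are all required to meet a given ball. The answer depends on the parity of the dimension (see Theorem \ref{t:ball}).

\medskip
{\it Let $d\ge5$. The probability that two given points of the interlacement are not joined by at most $\lceil d/2\rceil$ trajectories meeting the ball of radius $r$ is $\exp(-\Theta(r^{1/3}))$ for odd $d$, and lies between two negative powers of $r$ for even $d$.}
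\medskip

The closest earlier work to the first result is \cite{HP}, which solves the corresponding problem for the uniform spanning forest and thereby sharpens \cite{BKPS}. We take from \cite{HP} the notion of ubiquity, the form of the weight, the idea of merging edges, and the general plan of first and second moment estimates over dyadic scales. Hutchcroft and Peres expected the interlacement to behave quite differently, but our criterion has the same shape as theirs, with $d-2$ in place of $d-4$. For the second result we use the layer by layer growth of capacity from \cite{RS}, to which we add concentration estimates. Bounds on local connectivity in which the number of trajectories is not held to $\lceil d/2\rceil$ appear in \cite{RS2,CP,Pr}. Our lower bound in odd dimensions forces walks to escape quickly, as does the tube construction in \cite{Pr}.

Section \ref{s:prel} contains the definitions and the precise statements, and Section \ref{s:scale} contains estimates at a single scale. Connections are constructed in Section \ref{s:upper} and ruled out in Section \ref{s:lower}. One random walk estimate is left to the Appendix.

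The letters $c$ and $C$ stand for positive finite constants that may differ between occurrences. They may depend on $d$, on the level $u$ and on the pattern under discussion.

\section{Preliminaries}\label{s:prel}
\subsection{Random interlacements}
Fix $d\ge3$ and $u>0$, and put
\[
\alpha=d-2,\qquad n=\lceil d/2\rceil .
\]
Let $|x|$ be the supremum norm, $\la x\ra=1+|x|$ and $\la xy\ra=1+|x-y|$. Closed balls are denoted by $B(x,r)$, and $B(r)=B(0,r)$. A \emph{walk} is a simple random walk on $\Z^d$, and $g$ is its Green function. For finite $K\subset\Z^d$ let $e_K$ be the equilibrium measure, $\cp(K)$ its total mass, and $\pi_K(x)$ the probability that a walk from $x$ visits $K$ at some time $t\ge0$. Capacity is monotone and subadditive, and (see \cite{LL})
\begin{equation}\label{e:green}
g(x,y)\asymp\la xy\ra^{-\alpha},\qquad \pi_K(x)=\sum_y g(x,y)e_K(y),\qquad \cp(B(r))\asymp r^\alpha\quad(r\ge1).
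\end{equation}
Every finite measure $\mu$ on $K$ satisfies
\begin{equation}\label{e:energy}
\mu(K)^2\le\cp(K)\,\mathcal E(\mu),\qquad\text{where }\mathcal E(\mu)=\sum_{x,y}g(x,y)\mu(x)\mu(y).
\end{equation}
We also use the convolution bound \cite[Proposition 1.7]{HHS}
\begin{equation}\label{e:conv}
\sum_z\la az\ra^{-s}\la zb\ra^{-t}\le C\la ab\ra^{d-s-t}\qquad\text{if } s,t<d<s+t.
\end{equation}

Let $W^*$ be the space of doubly infinite transient nearest neighbor trajectories modulo time shift, and let $W^*_K$ be the set of those that hit $K$. The measure $\nu$ of \cite[Theorem 1.1]{Sz} is described on $W^*_K$, for finite $K$, as follows. The first entrance point to $K$ is distributed according to $e_K$. Given this point, the future is a walk, and the reversed past is an independent walk conditioned not to return to $K$. Let $\omega$ be a Poisson process on $W^*$ with intensity $u\nu$. Since $\nu$ has no atoms, we treat $\omega$ as a set. The union of the ranges of its elements is the interlacement set $\mathcal I^u$.

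Let $\nu_x$ be the restriction of $\nu$ to $W^*_x=W^*_{\{x\}}$, normalized to have mass one. After its last visit to $x$, a walk from $x$ is a walk conditioned not to return. So $w\sim\nu_x$ can be coupled with two independent walks $X,X'$ from $x$ in such a way that
\begin{equation}\label{e:sandwich}
\rg(X)\subset\rg(w)\subset\rg(X)\cup\rg(X').
\end{equation}
The Mecke formula \cite[Theorem 4.4]{LP} states that for measurable $G\ge0$,
\begin{equation}\label{e:mecke}
\E\sum_{\substack{w_1,\dots,w_k\in\omega\\ \text{distinct}}}G(w_1,\dots,w_k,\omega\setminus\{w_1,\dots,w_k\})
=u^k\int\E\, G(w_1,\dots,w_k,\omega)\,d\nu^{\otimes k}.
\end{equation}

\begin{lem}\label{l:hit}
For finite nonempty sets $K_1,\dots,K_m$,
\[
\cp(K_1)\prod_{i=2}^m\min_{K_{i-1}}\pi_{K_i}\ \le\ \nu\Big(\bigcap_{i=1}^m W^*_{K_i}\Big)\ \le\ \sum_\sigma\cp(K_{\sigma(1)})\prod_{i=2}^m\max_{K_{\sigma(i-1)}}\pi_{K_{\sigma(i)}},
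\]
where $\sigma$ runs over the permutations of $\{1,\dots,m\}$.
\end{lem}
\begin{proof}
For the lower bound, ask the trajectory to visit $K_2,\dots,K_m$ in turn after it first enters $K_1$. For the upper bound, order the sets by their first entrance times. In both cases apply the strong Markov property to the walk that follows the first entrance.
\end{proof}

\subsection{Patterns}
\begin{definition}
A \emph{pattern} $H=(V,\partial V,E)$ consists of a finite set $V$, a nonempty \emph{boundary} $\partial V\subset V$, and a finite family $E$ of nonempty subsets of $V$, called \emph{edges}. The vertices of $V^\circ=V\setminus\partial V$ are \emph{interior}, and each of them is assumed to lie in an edge.

Given sets $A_v\subset\Z^d$, $v\in\partial V$, a \emph{copy of $H$ at} $(A_v)$ is a family of distinct trajectories $w_v\in\omega$, $v\in V^\circ$, such that, with $A_v=\rg(w_v)$ for $v\in V^\circ$,
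\[
\bigcap_{v\in e}A_v\neq\emptyset\qquad\text{for all }e\in E.
\]
A copy at trajectories $(w_v)_{v\in\partial V}$ is a copy at their ranges that uses none of them.
\end{definition}

Graphs are the patterns whose edges have two elements. Excluding isolated interior vertices costs nothing, because $\omega$ is infinite. A \emph{quotient} of $H$ is a pattern obtained by identifying vertices, where no two boundary vertices are identified and a class containing a boundary vertex is a boundary vertex. The next terms are those of \cite{HP}.

\begin{definition}
The pattern $H$ is \emph{faithfully ubiquitous} if it has a copy at every family $(w_v)_{v\in\partial V}$ of distinct trajectories of $\omega$. It is \emph{ubiquitous} if at every such family some quotient of $H$ has a copy.
\end{definition}

For $F\subset E$ let $V(F)=\bigcup_{e\in F}e$ and $V^\circ(F)=V(F)\cap V^\circ$. Define
\[
\rho(F)=\min\sum_{i}\big(\alpha|V(F_i)|-d\big),
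\]
where the minimum is over partitions of $F$ into nonempty parts $F_i$, and $\rho(\emptyset)=0$. Put
\begin{equation}\label{e:theta}
\hat\eta(F)=\rho(F)-\alpha|V^\circ(F)|,\qquad\theta(H)=\max_{F\subset E}\hat\eta(F).
\end{equation}
Then $\theta(H)$ is a nonnegative integer. For $x=(x_v)_{v\in\partial V}$, let $p_H(x)$ be the probability that $H$ has a copy at $(w_v)_{v\in\partial V}$, where the $w_v\sim\nu_{x_v}$ are independent of each other and of $\omega$.

\begin{thm}\label{t:main}
Let $d\ge3$ and $u>0$, let $H$ be a pattern, and write $\theta=\theta(H)$.
\begin{enumerate}
\item[(i)] If $\theta=0$, then a.s.\ $H$ is faithfully ubiquitous. If $\theta>0$, then a.s.\ it is not.
\item[(ii)] If some quotient $H'$ of $H$ has $\theta(H')=0$, then a.s.\ $H$ is ubiquitous. Otherwise a.s.\ it is not.
\item[(iii)] Let $L\ge1$ and $R\ge2$, and suppose that $R\le|x_v-x_{v'}|\le LR$ for all distinct $v,v'\in\partial V$. With constants that also depend on $L$,
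\[
cR^{-\theta}(\log R)^{-|E|}\le p_H(x)\le CR^{-\theta}(\log R)^{|E|}.
\]
The logarithm can be omitted on the left if $d\ge5$, and on the right if $H$ is a forest.
\end{enumerate}
\end{thm}

Here are some special cases. In a forest, a set $F$ of $m\ge1$ edges covers at least $m+1$ vertices, so
\begin{equation}\label{e:forest}
\alpha|V(F)|-d\ge(d-4)m+2(m-1).
\end{equation}
The partition into single edges is therefore the unique minimizer, and $\rho(F)=(d-4)|F|$. A path with $m$ vertices, whose boundary is its two ends, thus has $\theta=(d-2m)_+$. This gives the diameter theorem of \cite{PT,RS}. A tree with $m\ge2$ vertices, $k$ of them in the boundary, has $\hat\eta(E)=d(k-1)-2(k-2)-2m$, which is positive exactly when $m$ is below the number found in \cite{LT}.

For an example with cycles take $d=6$, so that $\alpha|V(F)|-d=2(2|V(F)|-3)$. For a simple graph, the formula of Lov\'asz and Yemini \cite{LY} identifies $\rho(F)/2$ with the rank of $F$ in the generic rigidity matroid of the plane. Hence a simple graph is faithfully ubiquitous in $\Z^6$ if and only if $\operatorname{rank}(F)\le2|V^\circ(F)|$ for all $F\subset E$.

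To state the second result, call $x$ and $y$ \emph{$r$-connected} if for some $k\le n$ there are $w_1,\dots,w_k\in\omega\cap W^*_{B(r)}$ such that $w_1$ visits $x$, $w_k$ visits $y$, and $w_i$ intersects $w_{i+1}$ for all $i<k$. Let
\[
q_r(x,y)=\pr[\,x\text{ and }y\text{ are not $r$-connected}\mid x,y\in\mathcal I^u\,].
\]

\begin{thm}\label{t:ball}
Let $d\ge5$ and $u>0$. For all $r\ge2$ and all distinct $x,y\in B(r/2)$,
\begin{align*}
c\exp(-Cr^{1/3})&\le q_r(x,y)\le C\exp(-cr^{1/3})&&\text{if $d$ is odd},\\
c\,(|x-y|/r)^{C}&\le q_r(x,y)\le C\,(|x-y|/r)^{c}&&\text{if $d$ is even}.
\end{align*}
\end{thm}

For $d=3,4$ any two trajectories intersect, so $q_r(x,y)=0$ for such $x,y$.

When constructing copies we use a simpler weight, in which no edges are merged:
\[
\eta(F)=\sum_{e\in F}(\alpha|e|-d)-\alpha|V^\circ(F)|,\qquad\theta_0(H)=\max_{F\subset E}\eta(F).
\]

\begin{lem}\label{l:coarse}
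For every pattern $H$ there is a pattern $\tilde H$, with the same vertices and boundary, such that $\theta_0(\tilde H)\le\theta(H)$ and every copy of $\tilde H$ is a copy of $H$.
\end{lem}
\begin{proof}
Take a partition $F_1,\dots,F_k$ of $E$ attaining $\rho(E)$, and let the edges of $\tilde H$ be $V(F_1),\dots,V(F_k)$. Each edge of $H$ is contained in one of these, so copies of $\tilde H$ are copies of $H$. A subfamily of the $F_i$ with union $F$ must attain $\rho(F)$, since otherwise the partition of $E$ could be improved. Its weight $\eta$ in $\tilde H$ is therefore $\hat\eta(F)\le\theta(H)$.
\end{proof}

\section{Estimates at one scale}\label{s:scale}
\subsection{Copies of a pattern}
\begin{prop}\label{p:scale}
For every pattern $H$ there are integers $M\ge2$ and $R_0$ with the following property. Let $R\ge R_0$ be an integer. Let $X^v$, $v\in\partial V$, be walks started at arbitrary points of $B(R)$ and stopped on leaving $B(MR)$, independent of each other and of $\omega$. With probability at least
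\[
cR^{-\theta_0(H)}(\log R)^{-|E|}
\]
there is a copy of $H$ at their ranges that consists of trajectories in $W^*_{B(MR)}\setminus W^*_{B(R/M)}$. The logarithm can be omitted in each of the following cases:
\begin{enumerate}
\item[(a)] $d\ge5$;
\item[(b)] $\theta_0(H)=0$, $|E|\ge2$, and $\eta(F)<0$ whenever $\emptyset\ne F\ne E$.
\end{enumerate}
\end{prop}
\begin{proof}
Number the edges, and give the $i$th edge $e$ the box $D_e=B((4iR,0,\dots,0),R)$. These boxes and $B(R)$ are at distance at least $2R$ from each other, and they lie in $B'=B((4|E|+1)R)$. Split $\omega$ into independent Poisson processes $\omega^v$, $v\in V^\circ$, of equal intensity.

Let $\xi\in\prod_eD_e$. For $v\in\partial V$ let $Y_v(\xi)$ be the indicator that $X^v$ visits $\xi_e$ for all $e\ni v$. For $v\in V^\circ$ let it be the indicator that some trajectory of $\omega^v$ visits all these points and avoids $B(R/M)$. Put
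\[
N=\sum_\xi\prod_{v\in V}Y_v(\xi).
\]
If $M>4|E|+1$ and $N>0$, the required copy exists. Let $k_v$ be the number of edges containing $v$ if $v\in\partial V$, and one less than this number if $v\in V^\circ$.

\emph{First moment.} For $a,b\in B'$, a walk from $a$ visits $b$ before leaving $B(MR)$ with probability at least $\pi_{\{b\}}(a)-\max_{z\notin B(MR)}\pi_{\{b\}}(z)$. For large $M$ this is at least $cR^{-\alpha}$. For interior $v$, Lemma \ref{l:hit} shows that the trajectories visiting all $\xi_e$, $e\ni v$, have measure of order $R^{-\alpha k_v}$. It also shows that, for $R\ge M$, those that in addition hit $B(R/M)$ have measure at most $CM^{-\alpha}R^{-\alpha k_v}$, with $C$ independent of $M$. Fixing $M$ large, we get $\E Y_v(\xi)\ge cR^{-\alpha k_v}$ for every $v\in V$. By independence,
\begin{equation}\label{e:first}
\E N\ge c\prod_e|D_e|\prod_vR^{-\alpha k_v}.
\end{equation}

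\emph{Second moment.} Fix $\xi,\xi'$ and $v$. Consider any ordering of the points $\xi_e,\xi'_e$, $e\ni v$, preceded by the starting point of $X^v$ if $v\in\partial V$. The step arriving at the later of $\xi_e,\xi'_e$ comes either from the earlier one or from outside $D_e$. In both cases the corresponding hitting probability is at most $C\la\xi_e\xi'_e\ra^{-\alpha}$. There are $k_v$ other steps, and each has length at least $2R$. Summing over orderings, we obtain the bound
\[
CR^{-\alpha k_v}\prod_{e\ni v}\la\xi_e\xi'_e\ra^{-\alpha}
\]
for the probability that $X^v$ visits all these points if $v\in\partial V$, and for the measure of the trajectories that do so if $v\in V^\circ$. For interior $v$, the two families of points may instead be visited by two different trajectories, which has probability at most $CR^{-2\alpha k_v}$ by \eqref{e:mecke}. With $t_e=(R/\la\xi_e\xi'_e\ra)^\alpha$, this gives
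\[
\E[Y_v(\xi)Y_v(\xi')]\le CR^{-2\alpha k_v}\cdot
\begin{cases}\prod_{e\ni v}t_e,&v\in\partial V,\\[2pt] 1+R^{-\alpha}\prod_{e\ni v}t_e,&v\in V^\circ.\end{cases}
\]
The product over $v$ of the last factors equals
\[
\sum_{\partial V\subset S\subset V}R^{-\alpha|S\cap V^\circ|}\prod_et_e^{|e\cap S|}.
\]
The average of $t_e^s$ over $D_e\times D_e$ is at most $CR^{(\alpha s-d)_+}$ if $\alpha s\ne d$, and at most $C\log R$ if $\alpha s=d$. Together with \eqref{e:first} this yields
\begin{equation}\label{e:second}
\frac{\E N^2}{(\E N)^2}\le C\sum_{\partial V\subset S\subset V}R^{\tau(S)}(\log R)^{|E_=(S)|},\qquad
\tau(S)=\sum_e(\alpha|e\cap S|-d)_+-\alpha|S\cap V^\circ|,
\end{equation}
where $E_=(S)=\{e:\alpha|e\cap S|=d\}$.

Let $E_>(S)=\{e:\alpha|e\cap S|>d\}$. If $E_>(S)\subset F\subset E_>(S)\cup E_=(S)$, then
\begin{equation}\label{e:tau}
\tau(S)=\sum_{e\in F}(\alpha|e|-d)-\alpha\Big(\sum_{e\in F}|e\setminus S|+|S\cap V^\circ|\Big)\le\eta(F),
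\end{equation}
because the large parenthesis counts each vertex of $V^\circ(F)$ at least once. Hence $\tau(S)\le\theta_0(H)$, and the first assertion follows from $\pr[N>0]\ge(\E N)^2/\E N^2$.

In case (a) we have $1<d/\alpha<2$, so $E_=(S)$ is always empty. In case (b), suppose that $E_=(S)\neq\emptyset$. Take $F=E_>(S)$ if this set is nonempty, and otherwise let $F$ consist of one edge of $E_=(S)$. Then $\emptyset\ne F\ne E$, so $\tau(S)<0$ by \eqref{e:tau}. Thus all terms in \eqref{e:second} are bounded.
\end{proof}

\subsection{Capacities}
For a walk $Z$ and an integer $s\ge1$, let $\Phi(Z,s)$ be the set of points that $Z$ visits up to time $2s^2$ and before it first leaves $B(Z_0,s)$. The bound on the expectation in the next proof is that of \cite[Section 4.1]{RS}.

\begin{lem}\label{l:many}
Let $d\ge5$ and $1\le N\le s^{d-4}$. For independent walks $Z^1,\dots,Z^N$ with arbitrary starting points, the set $K=\bigcup_i\Phi(Z^i,s)$ satisfies $\pr[\cp(K)<cNs^2]\le e^{-cN}$.
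\end{lem}
\begin{proof}
Let $\mu$ be the sum of unit masses at $Z^i_t$, over $s^2\le t\le2s^2$ and over those $i$ for which $Z^i$ stays in $B(Z^i_0,s)$ up to time $2s^2$. Then $\E\mu(K)\ge cNs^2$. For every $z$,
\[
\E g(Z_t,z)=\sum_{k\ge t}\pr[Z_k=z]\le C(1+t)^{-\alpha/2},
\]
which is summable in $t$. Separating pairs of points on the same walk from pairs on different walks, we get $\E\mathcal E(\mu)\le CNs^2+CN^2s^{4-\alpha}\le CNs^2$. By \eqref{e:energy} and the Cauchy--Schwarz inequality, $\E\cp(K)\ge cNs^2$. Replacing one walk changes $\cp(K)$ by at most $2s^2+1$. The bounded differences inequality \cite{McD} now gives $\pr[\cp(K)\le\frac12\E\cp(K)]\le e^{-cN}$.
\end{proof}

\begin{lem}\label{l:one}
Let $d\ge5$ and let $X$ be a walk from $x$. For all large $s$,
\[
\pr\big[\cp(\rg(X)\cap B(x,s))<cs^{5/3}\big]\le\exp(-cs^{1/3}).
\]
\end{lem}
\begin{proof}
Put $\ell=\lfloor s^{2/3}\rfloor$ and $m=\lfloor s/(5\ell)\rfloor$. Let $T_i$ be the first time at which $|X-x|=4i\ell$, and let $K_i=\Phi(X_{T_i+\,\cdot},\ell)$ for $1\le i\le m$. The set $K_i$ lies in $B(x,s)$ and is determined before time $T_{i+1}$. The numbers $\cp(K_i)$ are therefore i.i.d. By Lemma \ref{l:many} with $N=1$ and a binomial tail bound, their sum is at least $cm\ell^2$ with probability at least $1-e^{-cm}$.

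Let $\mu=\sum_ie_{K_i}$. The distance between $K_i$ and $K_j$ is at least $2|i-j|\ell$, and $\cp(K_j)\le C\ell^2$. So at every $z\in\bigcup_iK_i$,
\[
\sum_yg(z,y)\mu(y)=\sum_j\pi_{K_j}(z)\le1+C\sum_{k\ge1}\ell^2(k\ell)^{-\alpha}\le C.
\]
By \eqref{e:energy}, $\cp(\bigcup_iK_i)\ge c\sum_i\cp(K_i)$, which proves the lemma.
\end{proof}

\section{Upper bound}\label{s:upper}
This section proves the existence statements of Theorem \ref{t:main} and the upper bounds of Theorem \ref{t:ball}.

\subsection{Existence of copies}
As in \cite{RS}, we make repeated attempts with disjoint sets of trajectories.

\begin{lem}\label{l:iterate}
Suppose that $\theta_0(H)=0$ and that (a) or (b) of Proposition \ref{p:scale} holds. Let $R,r\ge1$, and let $X^v$, $v\in\partial V$, be walks started in $B(R)$, independent of each other and of $\omega$. With probability at least $1-C(R/r)^c$, there is a copy of $H$ at their ranges whose trajectories all hit $B(r)$.
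\end{lem}
\begin{proof}
Let $R_k=M^{2k}\max(\lceil R\rceil,R_0)$ for $k\ge0$. The sets $W^*_{B(MR_k)}\setminus W^*_{B(R_k/M)}$ are disjoint, so the restrictions of $\omega$ to them are independent. In attempt $k$ we use the $k$th restriction, together with the part of each $X^v$ from its exit from $B(MR_{k-1})$ (from time $0$ if $k=0$) until its exit from $B(MR_k)$. These parts start in $B(R_k)$. By the strong Markov property and Proposition \ref{p:scale}, each attempt produces a copy with conditional probability at least $c$, given the earlier attempts. At least $c\log(r/R)-C$ attempts have $MR_k\le r$.
\end{proof}

\begin{prop}\label{p:ubiq}
If $\theta_0(H)=0$, then a.s.\ $H$ is faithfully ubiquitous.
\end{prop}
\begin{proof}
By \eqref{e:mecke}, the expected number of families of distinct $w_v\in\omega\cap W^*_{x_v}$, $v\in\partial V$, at which $H$ has no copy is a constant times $1-p_H(x)$. So it suffices to have $p_H(x)=1$ for all $x$. In cases (a) and (b) this follows from \eqref{e:sandwich} and Lemma \ref{l:iterate} as $r\to\infty$. In particular the proof is complete for $d\ge5$.

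For $d\in\{3,4\}$ we use induction on $|E|$, the case $E=\emptyset$ being trivial. If $E=\{e\}$, the hypothesis says that $\alpha|e\cap\partial V|\le d$. Thus $e$ has at most two boundary vertices if $d=4$, and at most three if $d=3$. Two independent walks in $\Z^4$, or three in $\Z^3$, a.s.\ have infinitely many common points \cite{ET,La}. Condition on the infinite set of points common to the boundary trajectories of $e$ (this is $\Z^d$ if there are none). The events $\{|\omega\cap W^*_z|\ge|V^\circ|\}$ all have the same positive probability. The covariance of two of them is at most $C\nu(W^*_z\cap W^*_{z'})\le C\la zz'\ra^{-\alpha}$. By Chebyshev's inequality along a sparse sequence, a.s.\ one of these events occurs with $z$ in our infinite set. Hence $p_H(x)=1$.

Now let $|E|\ge2$. If (b) fails, then $\eta(F)=0$ for some $F$ with $\emptyset\ne F\ne E$. Consider
\[
H_1=(\partial V\cup V(F),\,\partial V,\,F),\qquad H_2=(V,\,\partial V\cup V(F),\,E\setminus F).
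\]
Clearly $\theta_0(H_1)=0$. The weight in $H_2$ of a set $F'\subset E\setminus F$ is $\eta(F\cup F')-\eta(F)\le0$, so $\theta_0(H_2)=0$. By induction both patterns are a.s.\ faithfully ubiquitous. A copy of $H_1$, extended by a copy of $H_2$, is a copy of $H$.
\end{proof}

Lemma \ref{l:coarse} and Proposition \ref{p:ubiq} give the first assertions of Theorem \ref{t:main}(i) and (ii). For the lower bounds on $p_H$ in (iii), translate one $x_v$ to the origin, use \eqref{e:sandwich}, and apply Proposition \ref{p:scale} to $\tilde H$ at scale $\max(\lceil LR\rceil,R_0)$.

\subsection{Connections through a ball}
Let $d\ge5$. A \emph{link} from $A\subset\Z^d$ to $A'\subset\Z^d$ is a sequence of distinct trajectories $w_1,\dots,w_k\in\omega\cap W^*_{B(r)}$, with $1\le k\le n-2$, such that $w_1$ hits $A$, $w_k$ hits $A'$, and consecutive trajectories intersect.

\begin{proof}[Proof of the upper bounds in Theorem \ref{t:ball}]
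Splitting $\omega$ into two independent halves shows that $\pr[x,y\in\mathcal I^u]\ge c$. If $x,y\in\mathcal I^u$ are not $r$-connected, they lie on two distinct trajectories between which the rest of $\omega$ contains no link. By \eqref{e:mecke} and \eqref{e:sandwich},
\[
q_r(x,y)\le C\,\pr[\text{there is no link from }\rg(X)\text{ to }\rg(Y)],
\]
where $X$ and $Y$ are walks from $x$ and $y$, independent of each other and of $\omega$. The path with $n$ vertices has $\theta_0=0$. Lemma \ref{l:iterate}, applied with center $x$ and radii $|x-y|$ and $r/2$, gives the bound for even $d$.

Let $d$ be odd, so that $2(n-3)=d-5$. We may assume that $r$ is large. Put $s=\lfloor r/(2n)\rfloor$, and split $\omega$ into independent processes $\omega^1,\dots,\omega^{n-2}$ of equal intensity. Each step below fails with conditional probability at most $C\exp(-cr^{1/3})$.

By Lemma \ref{l:one}, the sets $A_0=\rg(X)\cap B(x,s)$ and $A'=\rg(Y)\cap B(y,s)$ have capacity at least $cr^{5/3}$. For $j=1,\dots,n-3$ we construct a set $A_j\subset B(x,(j+1)s)$ with
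\begin{equation}\label{e:grow}
\cp(A_j)\ge cr^{5/3+2j},
\end{equation}
each point of which lies on a trajectory of $\omega^j$ that hits $A_{j-1}$. Given $A_{j-1}$, the number of such trajectories is Poisson with mean $u\cp(A_{j-1})/(n-2)$. So, for a small enough $c$, we can select $N=\lfloor cr^{5/3+2(j-1)}\rfloor$ of them. Given their entrance points to $A_{j-1}$, their futures $Z^1,\dots,Z^N$ are independent walks. Since $5/3+2(n-4)<d-4$, we have $N\le s^{d-4}$. Lemma \ref{l:many} gives \eqref{e:grow} for $A_j=\bigcup_i\Phi(Z^i,s)$.

All these sets lie in $B(r)$. By Lemma \ref{l:hit} and \eqref{e:green},
\[
\nu(W^*_{A_{n-3}}\cap W^*_{A'})\ge cr^{-\alpha}\cp(A_{n-3})\cp(A')\ge cr^{2-d}\,r^{5/3+d-5}\,r^{5/3}=cr^{1/3}.
\]
Thus, except with probability $\exp(-cr^{1/3})$, a trajectory of $\omega^{n-2}$ hits both $A_{n-3}$ and $A'$. It completes a link.
\end{proof}

\section{Lower bound}\label{s:lower}
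This section proves the remaining halves of the two theorems.

\subsection{Absence of copies}
\begin{proof}[Proof of the upper bounds on $p_H$ in Theorem \ref{t:main}(iii)]
We may assume $\theta>0$. Choose a set of edges that attains the maximum in \eqref{e:theta} and is minimal under inclusion. Deleting the other edges, and the interior vertices that become isolated, can only increase $p_H$. So we may assume that
\begin{equation}\label{e:minimal}
\hat\eta(E)=\theta,\qquad\hat\eta(F)\le\theta-1\quad\text{for all }F\subsetneq E.
\end{equation}
Let $I$ be the disjoint union of $\partial V$ and $E$. For $v\in V$ let $I_v\subset I$ consist of the edges containing $v$, together with $v$ itself if $v\in\partial V$. By \eqref{e:mecke},
\begin{equation}\label{e:union}
p_H(x)\le C\sum_\xi\prod_{v\in V}\nu\Big(\bigcap_{i\in I_v}W^*_{\xi_i}\Big),
\end{equation}
where the sum is over all $\xi:I\to\Z^d$ with $\xi_v=x_v$ for $v\in\partial V$.

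\emph{Step 1: a sum over partitions.} Given $\xi$ and $j\ge0$, join $i,i'\in I$ if $\la\xi_i\xi_{i'}\ra\le2^j$, and let $\Pi_j$ be the partition of $I$ into connected components. These partitions become coarser as $j$ grows, and eventually have one block. Call a block \emph{free} if it contains no element of $\partial V$. For a partition $\Pi$, let $b(\Pi)$ be the number of free blocks and $m_v(\Pi)$ the number of blocks that meet $I_v$.

In any ordering of the points $\xi_i$, $i\in I_v$, at least $m_v(\Pi_j)-1$ consecutive pairs $z,z'$ have $\la zz'\ra>2^j$. A given pair has this property for at most $1+\log_2\la zz'\ra$ values of $j$. By Lemma \ref{l:hit}, the factor of $v$ in \eqref{e:union} is therefore at most $C2^{-\alpha\sum_j(m_v(\Pi_j)-1)}$.

Next we count the maps $\xi$ that produce a given sequence $(\Pi_j)$. Order $I$ with $\partial V$ first. For $e\in E$, let $j(e)$ be the first $j$ for which $e$ is not the least element of its block in $\Pi_j$. Then $\xi_e$ is within distance $|I|2^{j(e)}$ of $\xi_i$, for an earlier index $i$ determined by the sequence. Also $\sum_ej(e)=\sum_jb(\Pi_j)$, since a block is free exactly when its least element is an edge. So there are at most $C2^{d\sum_jb(\Pi_j)}$ such maps, and
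\begin{equation}\label{e:chains}
p_H(x)\le C\sum_{(\Pi_j)}\prod_{j\ge0}2^{-\varphi(\Pi_j)},\qquad\varphi(\Pi)=\alpha\sum_{v\in V}(m_v(\Pi)-1)-d\,b(\Pi).
\end{equation}
Here the sum is over the sequences that arise from some $\xi$.

\emph{Step 2: bounds on $\varphi$.} For a block $\beta$ let $V(\beta)=V(\beta\cap E)\cup(\beta\cap\partial V)$. Then $\sum_vm_v(\Pi)=\sum_\beta|V(\beta)|$, so
\begin{equation}\label{e:phi}
\varphi(\Pi)=\sum_{\beta\text{ free}}(\alpha|V(\beta)|-d)+\alpha\sum_{\beta\text{ not free}}|V(\beta)|-\alpha|V|.
\end{equation}
Let $F$ be the set of edges in blocks that are not free. The first sum is at least $\rho(E\setminus F)\ge\rho(E)-\rho(F)$. The sets in the second sum cover $\partial V\cup V^\circ(F)$. Thus $\varphi(\Pi)\ge\hat\eta(E)-\hat\eta(F)$, and by \eqref{e:minimal},
\begin{equation}\label{e:phi1}
\varphi(\Pi)\ge0\ \text{ always},\qquad\varphi(\Pi)\ge1\ \text{ if $\Pi$ has a free block}.
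\end{equation}
Suppose now that $\Pi$ \emph{separates} $\partial V$, meaning that the boundary vertices $v$ lie in different blocks $\beta_v$. Then \eqref{e:phi} reads
\[
\varphi(\Pi)=\sum_{\beta\text{ free}}(\alpha|V(\beta)|-d)+\sum_{v\in\partial V}\alpha(|V(\beta_v)|-1)-\alpha|V^\circ|.
\]
The term of $v$ is zero if $\beta_v=\{v\}$. Otherwise it is at least $\alpha|V(\beta_v\cap E)|-d+2$. The free blocks and the nonempty sets $\beta_v\cap E$ form a partition of $E$. Hence
\begin{equation}\label{e:phi2}
\varphi(\Pi)\ge\theta\quad\text{if $\Pi$ separates }\partial V.
\end{equation}
Equality requires that $\beta_v=\{v\}$ for all $v$ and that the free blocks attain $\rho(E)$. For a forest, \eqref{e:forest} shows that this happens only for the partition into singletons.

\emph{Step 3: summation.} Let $J$ be the number of $j\ge0$ with $|I|2^j<R$, so that $2^J\asymp R$. For $j<J$ the partition $\Pi_j$ separates $\partial V$. There is an integer $J'$ with $J\le J'\le J+C$ such that $\partial V$ lies in one block of $\Pi_j$ for all $j\ge J'$. We sum in \eqref{e:chains} separately over the three ranges of $j$.

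In the range $j<J$ the partition changes at most $|E|$ times. There are thus at most $C(J+1)^{|E|}$ sequences, each of weight at most $2^{-\theta J}$ by \eqref{e:phi2}. The range $J\le j<J'$ contributes a bounded factor, by \eqref{e:phi1}. In the range $j\ge J'$, every partition with more than one block has a free block. At most $C(t+1)^{|E|}$ sequences have exactly $t$ such terms, so this range contributes at most $C\sum_t(t+1)^{|E|}2^{-t}\le C$. Altogether $p_H(x)\le CR^{-\theta}(\log R)^{|E|}$.

For a forest, consider the sequences in the range $j<J$ with exactly $t$ terms different from the partition into singletons. These are the last $t$ terms. So there are at most $C(t+1)^{|E|}$ such sequences, and each has weight at most $2^{-\theta J-t}$. Summing over $t$ removes the logarithm.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
Let $H_1,\dots,H_k$ be patterns with the same boundary $\partial V$ and with $\theta(H_i)>0$ for all $i$. We show that a.s.\ there is a family of distinct trajectories at which none of them has a copy. Applied to $H$ alone, and then to the quotients of $H$, this finishes (i) and (ii).

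Let $\varepsilon>0$. Fix $m$ so that a ball of radius $m$ is hit by fewer than $|\partial V|$ trajectories with probability at most $\varepsilon/|\partial V|$. Place points $z_v$, $v\in\partial V$, on a coordinate axis with spacing $R$. With probability at least $1-\varepsilon$ there is a family of distinct trajectories $w_v\in\omega\cap W^*_{B(z_v,m)}$. By \eqref{e:mecke}, the expected number of such families at which some $H_i$ has a copy is at most
\[
C\sum_{i=1}^k\ \sum_{x\in\prod_vB(z_v,m)}p_{H_i}(x).
\]
By (iii) this tends to $0$ as $R\to\infty$. Since $\varepsilon$ is arbitrary, the claim follows.
\end{proof}

\subsection{Absence of connections through a ball}
Let $d\ge5$ and $\gamma=d-2(n-2)$. Thus $\gamma=3$ for odd $d$ and $\gamma=4$ for even $d$. Define
\[
\psi(a)=\min(1,r/\la a\ra)^\alpha,\qquad\Lambda(A,A')=\sum_{a\in A}\sum_{b\in A'}\la ab\ra^{-\gamma}(\psi(a)+\psi(b)).
\]

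\begin{lem}\label{l:nolink}
For all $A,A'\subset\Z^d$, the probability that there is no link from $A$ to $A'$ is at least $\exp(-C\Lambda(A,A'))$.
\end{lem}
\begin{proof}
In a shortest link only the first trajectory hits $A$. Condition on the set $\omega'$ of trajectories of $\omega$ that avoid $A$. Let $\Gamma$ be the set of $w\in W^*$ that hit $A$ and would form a link, either alone or followed by trajectories of $\omega'$. By Jensen's inequality, the probability of no link is $\E e^{-u\nu(\Gamma)}\ge e^{-u\E\nu(\Gamma)}$.

Let $h(a,b)=\nu(W^*_a\cap W^*_b\cap W^*_{B(r)})$, and let $h^k$ be the $k$th power of the matrix $h$. By \eqref{e:mecke},
\[
\E\nu(\Gamma)\le C\sum_{a\in A}\sum_{b\in A'}\sum_{k=1}^{n-2}h^k(a,b).
\]
It therefore suffices to prove that
\begin{equation}\label{e:hk}
h^k(a,b)\le C\la ab\ra^{2k-d}(\psi(a)+\psi(b))\qquad\text{for }1\le k\le n-2.
\end{equation}

Take $k=1$. If $a$ or $b$ lies in $B(2r)$, ignore the visit to the ball and apply Lemma \ref{l:hit}. Otherwise that lemma gives
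\[
h(a,b)\le C\la ab\ra^{-\alpha}(\psi(a)+\psi(b))+Cr^\alpha\la a\ra^{-\alpha}\la b\ra^{-\alpha}.
\]
The first term absorbs the second, because $\la ab\ra\le2\max(\la a\ra,\la b\ra)$.

For $k\ge2$, the case $k=1$ and \eqref{e:conv} give
\[
h^k(a,b)\le C\sum_z\la az\ra^{-\alpha}(\psi(a)+\psi(z))\la zb\ra^{2k-2-d}.
\]
Let $\kappa=\min(\la a\ra,\la b\ra)$. If $\kappa\le r$ or $\la z\ra\ge\kappa/2$, then $\psi(z)\le C(\psi(a)+\psi(b))$, and these terms are handled by \eqref{e:conv}. If $\kappa>r$ and $\la z\ra<\kappa/2$, then $\psi(a)\le\psi(z)$, $\la az\ra\ge\la a\ra/2$ and $\la zb\ra\ge\la b\ra/2$. These terms add up to at most
\[
Cr^\alpha\kappa^2\la a\ra^{2-d}\la b\ra^{2k-2-d}\le C(r/\kappa)^\alpha\max(\la a\ra,\la b\ra)^{2k-d},
\]
which proves \eqref{e:hk}.
\end{proof}

Now take four independent walks, two from $x$ and two from $y$. Let $U$ be the union of the ranges of the first two, and $U'$ that of the other two.

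\begin{lem}\label{l:reduce}
Let $\lambda\ge0$, and let $G$ be an event and $A,A',D$ be subsets of $\Z^d$, all determined by the four walks. Suppose that on $G$,
\[
U\cap U'=\emptyset,\quad U\subset A\cup D,\quad U'\subset A'\cup D,\quad\sum_{a\in D}\psi(a)\le1,\quad\Lambda(A,A')\le\lambda.
\]
Then $q_r(x,y)\ge c\,\pr[G]\,e^{-C\lambda}$.
\end{lem}
\begin{proof}
By \eqref{e:sandwich}, take independent $w\sim\nu_x$ and $w'\sim\nu_y$ with ranges in $U$ and $U'$. Let $\omega$ be independent of the walks, and condition on an outcome in $G$. Let $\Theta$ be the set of trajectories that hit $\{x,y\}$, or hit both $B(r)$ and $D$. Lemma \ref{l:hit} gives $\nu(W^*_a\cap W^*_{B(r)})\le C\psi(a)$, so $\nu(\Theta)\le C$. The restrictions of $\omega$ to $\Theta$ and to its complement are independent, and removing trajectories creates no links. By Lemma \ref{l:nolink}, with probability at least $ce^{-C\lambda}$ we have $\omega\cap\Theta=\emptyset$ and no link from $A$ to $A'$.

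In that case there is no link from $U$ to $U'$ either. In $\omega\cup\{w,w'\}$ the only trajectory through $x$ is $w$, the only one through $y$ is $w'$, and these two are disjoint. So $x$ and $y$ are not $r$-connected. A configuration contains at most one pair $(w,w')$ with these properties, and \eqref{e:mecke} gives the result.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{t:ball}]
By symmetry assume that the first coordinate of $x$ is larger than that of $y$. The \emph{progress} of a walk from $x$ is the increase of its first coordinate since time $0$, and the progress of a walk from $y$ is the decrease. Condition on the first $T\ge1$ steps of the four walks. Suppose that each has nonnegative progress up to time $T$, and progress at least $\Delta\ge1$ at time $T$. Then the initial parts from $x$ are disjoint from those from $y$. Counting the remaining intersections with \eqref{e:green} and \eqref{e:conv}, we get
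\begin{equation}\label{e:disjoint}
\pr[U\cap U'\ne\emptyset\mid\text{the first $T$ steps}]\le C(T\Delta^{-\alpha}+\Delta^{4-d}).
\end{equation}

\emph{Even $d$.} Take $A=U$, $A'=U'$ and $D=\emptyset$. Forcing a large constant number $T=\Delta$ of straight steps, we see from \eqref{e:disjoint} that $\pr[U\cap U'=\emptyset]\ge c$, uniformly in $x\neq y$. By \eqref{e:conv} with $\gamma=4$,
\[
\E\Lambda(U,U')\le C\sum_a\psi(a)\big(\la xa\ra^{-\alpha}\la ay\ra^{-2}+\la ya\ra^{-\alpha}\la ax\ra^{-2}\big)\le C\log\frac{2r}{|x-y|}.
\]
Indeed, the regions $\la xa\ra\le4|x-y|$ and $\la xa\ra>4r$ contribute at most $C$, and between them the summand is at most $C\la xa\ra^{-d}$. By Markov's inequality, Lemma \ref{l:reduce} applies with $\pr[G]\ge c$ and $\lambda=C\log(2r/|x-y|)$. This gives the stated bound.

\emph{Odd $d$.} Since $q_r(x,y)$ is nonincreasing in $r$, we may assume that $r$ is large. Put
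\begin{equation}\label{e:f}
f(t)=\min\big(t^{3/5},\,r^{1/3}t^{2/5}\big),\qquad T=\lceil r^{3d}\rceil.
\end{equation}
Let $G_0$ be the event that all four walks have progress at least $f(t)$ at each time $t\le T$. By Lemma \ref{l:curve} in the Appendix, $\pr[G_0]\ge\exp(-Cr^{1/3})$. Let $A$ and $A'$ be the sets visited up to time $T$ by the walks from $x$ and from $y$, and let $D$ be the set visited by the four walks after time $T$.

Condition on the first $T$ steps, in $G_0$. We have $\Delta=f(T)\ge T^{2/5}\ge r^d$ and $\alpha\ge3$, so the right side of \eqref{e:disjoint} tends to $0$ as $r\to\infty$. At time $T$ the walks are outside $B(r^d/2)$. By \eqref{e:conv}, the conditional mean of $\sum_{a\in D}\psi(a)$ is at most $Cr^\alpha r^{d(4-d)}\le Cr^{-2}$. Hence the event
\[
G=G_0\cap\{U\cap U'=\emptyset\}\cap\Big\{\sum_{a\in D}\psi(a)\le1\Big\}
\]
has probability at least $\pr[G_0]/2$.

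It remains to bound $\Lambda(A,A')$ on $G_0$. Suppose that a walk from $x$ is at $a$ at time $s\le T$, and that a walk from $y$ is at $b$ at time $t\le T$. Then $\la ab\ra\ge1+f(s)+f(t)$ and $\psi(a)\le C\min(1,r/f(s))^3$, with the same bound for $\psi(b)$ in terms of $t$. The ratio $f(t)/t^{2/5}$ is nondecreasing, so for $s\ge1$,
\[
\sum_{t\ge0}(1+f(s)+f(t))^{-3}\le f(s)^{-3}\Big(s+\sum_{t\ge s}(s/t)^{6/5}\Big)\le Csf(s)^{-3}.
\]
For $s=0$ the sum on the left is at most $C$. The two expressions in the definition of $f$ cross at $t=r^{5/3}$, where both equal $r$. Since $\gamma=3$, it follows that
\[
\Lambda(A,A')\le C+C\sum_{1\le s\le r^{5/3}}s^{-4/5}+Cr\sum_{s>r^{5/3}}s^{-7/5}\le Cr^{1/3}.
\]
Lemma \ref{l:reduce} with $\lambda=Cr^{1/3}$ completes the proof.
\end{proof}

\section{Open questions}
The constants in the exponents of Theorem \ref{t:ball} are not identified. For fixed $x$ and $y$, does $r^{-1/3}\log q_r(x,y)$ converge in odd dimensions, and does $\log q_r(x,y)/\log r$ converge in even dimensions?

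For $d\ge5$, Theorem \ref{t:main}(iii) determines $p_H$ up to constants when $H$ is a forest. What is the correct power of the logarithm for a general pattern?

\section{Appendix}
\begin{lem}\label{l:curve}
Let $S$ be the first coordinate of a walk from the origin, let $r\ge2$, and let $f$ and $T$ be as in \eqref{e:f}. Then $\pr[S_t\ge f(t)\text{ for all }t\le T]\ge\exp(-Cr^{1/3})$.
\end{lem}
\begin{proof}
Let $m$ be large and $\sqrt m\le b\le2m^{3/5}$. By Cram\'er's theorem \cite[Chapter VIII]{Pe}, the tail of $S_m$ is asymptotic to the Gaussian tail for deviations that are $o(m^{2/3})$. Hence $\pr[S_m\ge3b]\ge\exp(-Cb^2/m)$. Kolmogorov's inequality gives $\pr[\min_{t\le m}S_t\ge-b]\ge1-1/d$. Both events are increasing in the increments of $S$, so by Harris' inequality,
\begin{equation}\label{e:block}
\pr\Big[S_m\ge3b,\ \min_{t\le m}S_t\ge-b\Big]\ge\exp(-Cb^2/m).
\end{equation}

Let $b_k=f(2^k)+2^{k/2}$. Then $2^{k/2}\le b_k\le2\cdot2^{3k/5}$ and $b_{k+1}\le2b_k$. Fix $k_0$, independent of $r$, so that \eqref{e:block} holds for $m\ge2^{k_0}$ and so that $2^{k_0}\ge3b_{k_0}$. Require that $S_t=t$ for $t\le2^{k_0}$. For each $k\ge k_0$ with $2^k\le T$, require that the increments on $[2^k,2^{k+1}]$ satisfy the event in \eqref{e:block} with $m=2^k$ and $b=b_k$. By induction, $S_{2^k}\ge3b_k$ and $S_t\ge2b_k\ge b_{k+1}\ge f(t)$ throughout $[2^k,2^{k+1}]$. The requirements are independent, and
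\[
\sum_{k:\,2^k\le T}\frac{b_k^2}{2^k}\le2\sum_{k:\,2^k\le T}\Big(1+\min\big(2^{k/5},\,r^{2/3}2^{-k/5}\big)\Big)\le C\log r+Cr^{1/3}.
\]
The lemma follows from \eqref{e:block}.
\end{proof}

\end{document}
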